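\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AAA}{\mathbb{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\subjclass[2020]{11F66, 11M26, 11M41}
\keywords{Zero density estimates, automorphic $L$-functions, large values, large sieve}
\title[A short proof of a zero density estimate for $\GL_2$]
{A short proof of the zero density exponent $5/2$ for $\GL_2$ automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cossaboom's estimate $N_\pi(\sigma,T)\ll T^{\frac52(1-\sigma)+o(1)}$ for the zeros of the $L$-function of a unitary cuspidal automorphic representation $\pi$ of $\GL_2(\AAA_\QQ)$. The underlying large-values estimate, which contains that of Guth and Maynard, is proved in full from Poisson summation, the large sieve and the divisor bound. Heath-Brown's difference-set theorem, the reflection principle for Dirichlet polynomials and the Guth--Maynard iteration over affine maps are not needed.
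\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For many purposes in prime number theory it is enough to know that an $L$-function has few zeros to the right of the critical line. Write $N_\pi(\sigma,T)$ for the number of zeros $\rho=\beta+i\gamma$ of $L(s,\pi)$ with $\beta\ge\sigma$ and $|\gamma|\le T$, counted with multiplicity. One seeks bounds of the form $T^{c(1-\sigma)+o(1)}$, and the Density Hypothesis asserts that $c=2$ is admissible.

The usual approach attaches to most zeros a point at which some Dirichlet polynomial is large, and then counts such points. Guth and Maynard \cite{GM} improved the classical count for polynomials with bounded coefficients, and obtained $c=30/13$ for $\zeta(s)$. Cossaboom carried their method over to $\GL_2$. The purpose of this paper is to give a simpler proof of her theorem.

\begin{thm}[{\cite[Theorem 1.1]{Cos}}]\label{main}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\AAA_\QQ)$ whose central character is unitary. Then
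\[ N_\pi(\sigma,T)\ll T^{\frac52(1-\sigma)+o(1)} \]
uniformly for $\frac12\le\sigma\le1$.
\end{thm}

The earlier exponent was $8/3$; see Ivi\'c \cite{Ivic} for holomorphic forms and \cite{SS,Tang} for Maass forms.

Since the Ramanujan bound is not known for Maass forms, Theorem \ref{main} requires a large-values estimate for coefficients that are bounded only on average. We prove it in the following form.

\begin{thm}\label{LV}
Let $N,T\ge2$ and $V>0$, and let $c_n$ be complex numbers with $\sum_{N<n\le2N}|c_n|^{8/3}\le N$. Let $W\subset[-T,T]$ be $1$-separated, and suppose that
\begin{equation}\label{large}
\max_{0\le\beta\le1}\Bigl|\sum_{N<n\le2N}c_n(n/N)^{-\beta+it}\Bigr|\ge V\qquad(t\in W).
\end{equation}
Then
\begin{equation}\label{LVbound}
|W|\ll(NT)^{o(1)}\Bigl(N^2V^{-2}+\min\bigl\{TNV^{-2},\ N^{18/5}V^{-4}+TN^{12/5}V^{-4}\bigr\}\Bigr).
\end{equation}
\end{thm}

The first entry of the minimum is the classical mean-value bound; it and the parameter $\beta$ are included for convenience. Taking $\beta=0$, and using H\"older's inequality and a rescaling, one recovers \cite[Theorem 1.2]{Cos} for every moment $q\ge8/3$, and hence also \cite[Theorem 1.1]{GM}.

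The proof in \cite{Cos} imports the main intermediate results of \cite{GM}, among them Propositions 6.1 and 10.1 and Lemma 11.9. These depend on Heath-Brown's theorem on difference sets \cite{HB2}, on the reflection principle, and on an inductive estimate for sums over affine maps \cite[Proposition 9.1]{GM}. The extension to Dirichlet characters by Chen, Gupta and Li \cite{CGL} also relies on a difference-set estimate. Our proof of Theorem \ref{LV} uses none of these. It consists of four short lemmas, and the deepest result it quotes is the large sieve inequality. The overall strategy is still that of \cite{GM} and \cite{Cos}, and one lemma adapts an idea of Wang and Li \cite{WL}.

Section \ref{overview} outlines the proof and says where each idea comes from. Section \ref{automorphic} collects the facts we need about $L(s,\pi)$, and Section \ref{detection} carries out the zero detection. Theorem \ref{LV} is proved in Section \ref{LVproof}, which can be read on its own, and Theorem \ref{main} is deduced in Section \ref{mainproof}.

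\subsubsection*{Notation}
Implied constants may depend on $\pi$. A bound $f\ll Z^{o(1)}g$ means that $f\ll_\delta Z^\delta g$ for each $\delta>0$. We abbreviate $f\ll T^{o(1)}g$ to $f\lessapprox g$, except in Section \ref{LVproof}, where a parameter $H$ takes the place of $T$. The condition $N<n\le2N$ is written $n\sim N$. A set is $\Delta$-separated if its points are at mutual distance at least $\Delta$. We put $e(x)=e^{2\pi ix}$ and $\widehat h(\xi)=\int h(x)e(-\xi x)\,dx$. The $k$-fold divisor function is $\tau_k$, with $\tau=\tau_2$, and the divisor bound is the estimate $\tau_k(n)\ll_k n^{o(1)}$.

\section{Overview of the Argument}\label{overview}

Zero detection, in the classical form of \cite{Mont,Jutila,HB}, leads to Dirichlet polynomials $D$ of length $N$ between $T^{5/8}$ and $T^{5/4}$. We majorize all the coefficients that occur by one completely multiplicative function, up to divisor factors. A single moment estimate then serves for $L(s,\pi)$, for the mollifier, and for their products and powers.

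It is enough to count large values at a set $W$ of integers, and the main case is that $W$ lies in an interval of length $H=N^{6/5}$. Following \cite{GM}, we apply Poisson summation to the Gram matrix of the vectors $(n^{it})_n$ for $t\in W$. If $A$ is the contribution of the nonzero frequencies, then the largest eigenvalue is controlled by $\tr A^2$ and $\tr A^3$, and the latter is controlled by the additive energy $E$ of $W$. Each of these three quantities has a direct estimate.

\emph{The quadratic trace.} We multiply a column of $A$ by $\overline{D}$, which is large on $W$, and extend the sum to all integers. This device and the resulting bound are taken from Wang and Li \cite[Lemma 3.3]{WL}, who also note that it yields Huxley's estimate \cite{Huxley}. Like us, they work on a grid and bound the zero frequency in operator norm. They pass through a dual Dirichlet polynomial, which we avoid by a change of variable.

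\emph{The cubic trace.} The radial integration of \cite{GM} localizes this trace near the lines $m_1x+m_2y+m_3=0$. By positivity we may let $m_3$ run over all of $\ZZ$. One Fourier expansion, Cauchy--Schwarz and the divisor bound then give the bound of \cite[Proposition 10.1]{GM}. Guth and Maynard also treat these sums by Fourier analysis; the point here is that no iteration and no dyadic decomposition are required.

\emph{The energy.} As in \cite[Section 11]{GM}, we bound $E$ by a sum over fractions $n/n'$, sort it by $\gcd(n,n')$, and use the spacing of fractions when the gcd is small. For large gcd, Guth and Maynard appeal to Heath-Brown's theorem. We observe that the large sieve and a trivial bound suffice when $|W|\le N^2/H$. When $|W|>N^2/H$, the mean-value theorem already gives the desired bound for $|W|$.

Unbounded coefficients are handled as in \cite{Cos}, by sorting them according to their size $B$. The energy then costs a factor $B^2$ in the cubic trace, and the moment of order $8/3$ saves exactly this factor in the cube of the eigenvalue.

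\section{Automorphic $L$-Functions}\label{automorphic}

\subsection{Local factors and the functional equation}
The facts in this subsection are standard; see \cite{GoJ} and \cite[Chapter 5]{IK}. For $\Real s>1$ there are absolutely convergent expansions
\[ L(s):=L(s,\pi)=\sum_{n\ge1}\lambda(n)n^{-s}=\prod_p\bigl(1-\alpha_1(p)p^{-s}\bigr)^{-1}\bigl(1-\alpha_2(p)p^{-s}\bigr)^{-1}. \]
Let $q_\pi$ be the conductor. Then $|\alpha_1(p)\alpha_2(p)|=1$ for $p\nmid q_\pi$, and $|\alpha_j(p)|\le1$ for $p\mid q_\pi$. The function $L$ is entire and has polynomial growth in vertical strips. There are $\kappa_1,\kappa_2$ with $\Real\kappa_j>-\frac12$ such that
\[ \Lambda(s)=\mathcal G(s)L(s),\qquad
\mathcal G(s)=q_\pi^{s/2}\pi^{-s}\,\Gamma\Bigl(\frac{s+\kappa_1}2\Bigr)\Gamma\Bigl(\frac{s+\kappa_2}2\Bigr), \]
is entire and satisfies $\Lambda(s)=\varepsilon\overline{\Lambda(1-\bar s)}$ with $|\varepsilon|=1$. For $T\ge2$, each unit subinterval of $[-T,T]$ contains the ordinates of $O(\log T)$ zeros in the critical strip, counted with multiplicity.

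\subsection{Coefficient moments}
We quote two classical theorems.
\begin{enumerate}
\item (Gelbart--Jacquet \cite{GJ}.) There is an isobaric sum $\Ad\pi$ of unitary cuspidal representations, of total degree $3$, whose Satake parameters at each $p\nmid q_\pi$ are $\alpha_1(p)/\alpha_2(p)$, $1$ and $\alpha_2(p)/\alpha_1(p)$.
\item (Jacquet--Shalika \cite{JS}.) If $\Pi$ is a unitary cuspidal representation of $\GL_d(\AAA_\QQ)$, then its Satake parameters at an unramified prime $p$ have modulus at most $p^{1/2}$. Their sum $\lambda_\Pi(p)$ satisfies $\sum_p|\lambda_\Pi(p)|^2p^{-1-\delta}<\infty$ for every $\delta>0$.
\end{enumerate}
Let $\Theta$ be the completely multiplicative function with $\Theta(p)=\max\{1,|\alpha_1(p)|,|\alpha_2(p)|\}$, and write $1/L(s)=\sum b_nn^{-s}$. The Euler product shows that
\begin{equation}\label{majorant}
|\lambda(n)|\le\tau(n)\Theta(n),\qquad |b_n|\le\tau(n)\Theta(n).
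\end{equation}

\begin{lem}\label{theta}
We have $\sum_{n\le x}\Theta(n)^4\ll x^{1+o(1)}$.
\end{lem}

\begin{proof}
For $p\nmid q_\pi$, order the parameters so that $|\alpha_1(p)|\ge|\alpha_2(p)|$. Then
\[ \Theta(p)^2=|\alpha_1(p)/\alpha_2(p)|\le|\lambda_{\Ad\pi}(p)|+2. \]
Fix $\delta>0$ and put $x_p=\Theta(p)^4p^{-1-\delta}$. Applying (2) to the constituents of $\Ad\pi$, and recalling that $\Theta(p)=1$ for $p\mid q_\pi$, we find that $x_p\le2^{-\delta}$ for all $p$ and that $\sum_px_p<\infty$. Hence $\sum_n\Theta(n)^4n^{-1-\delta}=\prod_p(1-x_p)^{-1}$ is finite.
\end{proof}

\subsection{The mean square on the critical line}
For completeness we include the usual proof of the following bound.

\begin{lem}\label{second}
For $T\ge2$ we have $\int_{-T}^T|L(\frac12+it)|^2\,dt\lessapprox T$.
\end{lem}

\begin{proof}
Let $s=\frac12+it$ with $|t|\le T$, and put $I=\frac1{2\pi i}\int_{(2)}\Lambda(s+u)e^{u^2}\,du/u$. Shifting to $\Real u=-2$ and using the functional equation gives $\Lambda(s)=I+\varepsilon\bar I$. Thus
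\[ |L(s)|\le\Bigl|\int_{(2)}\sum_{n\ge1}\frac{\lambda(n)}{n^{s+u}}\,\frac{\mathcal G(s+u)}{\mathcal G(s)}\,e^{u^2}\,\frac{du}u\Bigr|. \]
For $u=a+iv$ with $a>0$, Stirling's formula bounds the ratio of gamma factors by $O_a(T^ae^{2|v|})$. Fix $\delta>0$. The terms with $n>T^{1+\delta}$ contribute $O_\delta(1)$, as we see by moving their contour far to the right. For the other terms we move to $\Real u=\delta$, and obtain
\[ |L(s)|\ll_\delta1+T^\delta\int_\RR\Bigl|\sum_{n\le T^{1+\delta}}\lambda(n)n^{-1/2-\delta-iv-it}\Bigr|e^{-|v|}\,dv. \]
Now apply Cauchy--Schwarz and the mean-value theorem $\int_{-T}^T|\sum_{n\le Y}a_nn^{it}|^2\,dt\ll(T+Y)\sum|a_n|^2$ \cite[Theorem 9.1]{IK}. Since $\sum|\lambda(n)|^2n^{-1-2\delta}$ converges by \eqref{majorant} and Lemma \ref{theta}, the mean square is $O_\delta(T^{1+3\delta})$.
\end{proof}

\section{The zero detection framework}\label{detection}

Let $\frac35\le\sigma\le1$, fix $0<\eta<\frac12$, and let $T$ be large. In this section and in Section \ref{mainproof}, constants may depend on $\eta$ but not on $\sigma$. Put $X=T^\eta$ and
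\[ \mathcal M(s)=\sum_{n\le X}b_nn^{-s},\qquad L(s)\mathcal M(s)=\sum_{n\ge1}C_nn^{-s}. \]
Then $C_1=1$, $C_n=0$ for $1<n\le X$, and $|C_n|\le\tau_4(n)\Theta(n)$ by \eqref{majorant}.

Among the zeros counted by $N_\pi(\sigma,T)$, choose a maximal set $\mathcal Z$ in which any two ordinates differ by at least $1$. Then $N_\pi(\sigma,T)\ll|\mathcal Z|\log T$. For $\rho=\beta+i\gamma\in\mathcal Z$ we have $\beta\le1$, and Mellin inversion gives
\begin{equation}\label{detector}
e^{-1/T}+\sum_{n>X}C_ne^{-n/T}n^{-\rho}=\frac1{2\pi i}\int_{(1/2-\beta)}L(\rho+u)\mathcal M(\rho+u)T^u\Gamma(u)\,du.
\end{equation}
No residue arises in moving the contour from $\Real u=2$, because $L(\rho)=0$. We say that $\rho$ is of Type~II if the right side has modulus at least $\frac12$, and of Type~I otherwise. Let $Z_1$ and $Z_2$ be the numbers of zeros in $\mathcal Z$ of Types I and II.

\begin{prop}\label{typeII}
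We have $Z_2\lessapprox T^{2-2\sigma+2\eta}$.
\end{prop}

\begin{prop}\label{typeI}
There exist $N$, $V$, $(c_n)$ and $W$ satisfying the hypotheses of Theorem \ref{LV} such that
\[ T^{5/8}\le N\ll T^{5/4},\qquad N^\sigma\lessapprox V,\qquad Z_1\lessapprox|W|. \]
\end{prop}

\begin{proof}[Proof of Proposition \ref{typeII}]
On the contour in \eqref{detector} we have $|\mathcal M(\rho+u)|\le X\sum|b_n|n^{-3/2}\ll X$. Also $\Gamma(u)\ll e^{-|\Ima u|}$, since $-\frac12\le\Real u\le-\frac1{10}$. By Cauchy--Schwarz, a Type~II zero satisfies
\[ 1\ll X^2T^{1-2\sigma}\int_\RR|L(\tfrac12+iv)|^2e^{-|v-\gamma|}\,dv. \]
Sum over these zeros. As $\sum_\gamma e^{-|v-\gamma|}\ll\min\{1,e^{T-|v|}\}$, Lemma \ref{second} gives $Z_2\lessapprox X^2T^{2-2\sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typeI}]
The terms of \eqref{detector} with $n>T^{5/4}$ have absolute sum $o(1)$. Each Type~I zero therefore satisfies
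\[ \Bigl|\sum_{n\sim K}C_ne^{-n/T}n^{-\rho}\Bigr|\gg\frac1{\log T} \]
for one of the $O(\log T)$ numbers $K=2^jX\le T^{5/4}$, $j\ge0$. Let $k\ge1$ be least with $K^k\ge T^{5/8}$. Then $k\le1+1/\eta$. Moreover $K^k\le T^{5/4}$, since for $k\ge2$ both $K$ and $K^{k-1}$ are less than $T^{5/8}$.

The $k$th power of the sum has the form $\sum d_nn^{-\rho}$, where $K^k<n\le2^kK^k$ and $|d_n|\le\tau_{4k}(n)\Theta(n)$. Split it into $k$ dyadic blocks. For one of them,
\[ \Bigl|\sum_{n\sim N}d_n(n/N)^{-\rho}\Bigr|\gg N^\sigma(\log T)^{-k}. \]
Choose the pair $(K,N)$ that occurs most often, and let $W$ consist of the corresponding numbers $-\gamma$. Then $Z_1\ll|W|\log T$. By Lemma \ref{theta} and the divisor bound, $\sum_{n\sim N}|d_n|^{8/3}\lessapprox N$. Dividing the $d_n$ by a suitable factor $\lessapprox1$ gives the required $c_n$.
\end{proof}

\section{Proof of Theorem \ref{LV}}\label{LVproof}

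In this section, $f\lessapprox g$ means $f\ll H^{o(1)}g$. We first reduce to integer points and to coefficients of controlled size.

\begin{prop}\label{local}
Let $H\ge N\ge2$, $B\ge1$ and $V>0$. Let $D(t)=\sum_{n\sim N}c_n(n/N)^{it}$, where
\begin{equation}\label{coeffs}
|c_n|\le B,\qquad\|c\|_2^2=\sum_{n\sim N}|c_n|^2\le2NB^{-2/3}.
\end{equation}
Suppose that $|D|\ge V$ on a set $W$ of integers lying in an interval of length $H$. Then, uniformly in $B$,
\begin{align}
|W|&\ll HNV^{-2},\label{mvt}\\
|W|&\lessapprox N^2V^{-2}+HN^4V^{-6},\label{hux}\\
|W|&\lessapprox N^2V^{-2}+N^{18/5}V^{-4}\qquad\text{if }H=N^{6/5}.\label{gm}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{LV} assuming Proposition \ref{local}]
Write the right side of \eqref{LVbound} as $(NT)^{o(1)}\Phi(V)$. We claim that a polynomial satisfying \eqref{coeffs} has modulus at least $V$ at $\ll(NT)^{o(1)}\Phi(V)$ integers in $[-T-1,T]$. The first entry of the minimum comes from \eqref{mvt} with $H=N+3T$. If $V>N^{4/5}$, the second entry comes from \eqref{hux} with the same $H$, because $N^4V^{-6}\le N^{12/5}V^{-4}$. If $V\le N^{4/5}$, then $N^2V^{-2}\le N^{18/5}V^{-4}$, and we apply \eqref{gm} on each of $O(1+TN^{-6/5})$ intervals. This proves the claim.

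Now let $c_n$ and $W$ be as in Theorem \ref{LV}. Put $\mathcal I_1=\{n\sim N:|c_n|\le1\}$ and $\mathcal I_B=\{n\sim N:B/2<|c_n|\le B\}$ for $B=2,4,8,\dots$. The number $J$ of nonempty classes is $O(\log N)$. By the moment hypothesis, each polynomial
\[ D_{B,j}(t)=\sum_{n\in\mathcal I_B}c_n\bigl(\log(n/N)\bigr)^j(n/N)^{it}\qquad(j\ge0) \]
satisfies \eqref{coeffs}. Given $t\in W$, take $\beta$ attaining the maximum in \eqref{large}, and put $\xi=-\beta+i(t-\lfloor t\rfloor)$. Expanding $(n/N)^\xi$ in a power series and using $|\xi|\le2$, we get
\[ V\le\sum_B\sum_{j\ge0}\frac{2^j}{j!}\,|D_{B,j}(\lfloor t\rfloor)|. \]
Hence $|D_{B,j}(\lfloor t\rfloor)|\ge V_j:=2^jV/(e^4J)$ for some $B$ and $j$. The integers $\lfloor t\rfloor$ are distinct, and $\Phi(V_j)\ll4^{-j}J^4\Phi(V)$. Summing the claim over $B$ and $j$ proves \eqref{LVbound}.
\end{proof}

From now on we assume the hypotheses of Proposition \ref{local}, with $W$ nonempty. We need two facts about sums $P(x)=\sum a_tx^{it}$ over the integers $t$ in an interval of length $O(H)$. Such a sum is a trigonometric polynomial in $\log x$, so Parseval's identity gives
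\begin{equation}\label{parseval}
\int_{1/6}^6|P(x)|^2\,dx\ll\sum_t|a_t|^2.
\end{equation}
The large sieve inequality \cite[Theorem 7.7]{IK} states that, if the points $\log x_r\in[-1,1]$ are $\Delta$-separated, then
\begin{equation}\label{sieve}
\sum_r|P(x_r)|^2\ll(H+\Delta^{-1})\sum_t|a_t|^2.
\end{equation}
The dual of \eqref{sieve} for the points $n/N$ is $\sum_{t\in W}|D(t)|^2\ll H\|c\|_2^2$, which proves \eqref{mvt}.

Fix a smooth function $w\ge0$ supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. Put $M=H/N$, and let $\sum'$ denote summation over $0<|m|\le M$. Define a Hermitian matrix $A$ by
\[ A_{t,t'}=\sideset{}{'}\sum_m\int w(u)u^{i(t-t')}e(mNu)\,du\qquad(t,t'\in W). \]
Finally, put
\[ R(x)=\sum_{t\in W}x^{it},\qquad E=\#\{(t_1,t_2,t_3,t_4)\in W^4:t_1+t_2=t_3+t_4\}. \]
The squares of the coefficients of $R$ sum to $|W|$, and those of $R^2$ sum to $E$.

\begin{lem}\label{spectral}
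Let $\kappa=B^{2/3}|W|V^2N^{-2}$. Then
\[ \kappa^2\ll1+\tr A^2,\qquad\kappa^3\ll1+\tr A^2+|\tr A^3|. \]
\end{lem}

\begin{proof}
Let $U_{t,n}=N^{-1/2}w(n/N)^{1/2}(n/N)^{it}$ for $t\in W$ and $1\le n\le 3N$, and let $G=UU^*$. Extending $c$ by zero, we have $(Uc)_t=N^{-1/2}D(t)$. So the operator norm of $G$ satisfies
\[ \|G\|\ge\frac{|W|V^2}{N\|c\|_2^2}\ge\frac\kappa2. \]
By Poisson summation,
\[ G_{t,t'}=\sum_{m\in\ZZ}\int w(u)u^{i(t-t')}e(mNu)\,du. \]
The term $m=0$ gives a matrix of norm $O(1)$, by \eqref{parseval}. If $|m|>M$, then $|t-t'|\le|m|N$. On $[\frac12,3]$ the phase $(t-t')\log u+2\pi mNu$ then has first derivative of modulus at least $4|m|N$, and higher derivatives $O(|m|N)$. Two integrations by parts bound the integral by $O((mN)^{-2})$. These terms contribute $O(1/H)$ to each entry, and there are at most $H+1$ rows. Hence $\|G-A\|\le C$ for a constant $C$.

Since $G$ is positive semidefinite, all eigenvalues $\mu_i$ of $A$ are at least $-C$, and the largest satisfies $\mu_1\ge\kappa/2-C$. We may assume that $\kappa\ge4C$, so that $\mu_1\ge\kappa/4$. The lemma follows from $\mu_1^2\le\tr A^2$ and
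\[ \mu_1^3\le\sum_i\mu_i^2(\mu_i+C)=\tr A^3+C\tr A^2.\qedhere \]
\end{proof}

\begin{lem}\label{quadratic}
We have $\tr A^2\lessapprox H|W|V^{-2}$.
\end{lem}

\begin{proof}
Fix $t'\in W$. For each $n\sim N$, substitute $u=nv/N$ in the definition of $A_{t,t'}$ and multiply by $\overline{c_n}(n/N)^{-it}$. Summing over $n$ gives
\[ \overline{D(t)}A_{t,t'}=\int F(v)v^{i(t-t')}\,dv,\qquad
F(v)=\sum_{n\sim N}\sideset{}{'}\sum_m\overline{c_n}\Bigl(\frac nN\Bigr)^{1-it'}w\Bigl(\frac{nv}N\Bigr)e(mnv). \]
The function $F$ is independent of $t$ and supported in $[\frac14,3]$. By the dual of \eqref{parseval},
\[ V^2\sum_{t\in W}|A_{t,t'}|^2\ll\int|F(v)|^2\,dv
\ll\sum_{n,n'\sim N}\ \sideset{}{'}\sum_{m,m'}\frac{|c_n|^2+|c_{n'}|^2}{1+(mn-m'n')^2}, \]
where we have expanded the square and integrated by parts twice. By the divisor bound, each integer has $\lessapprox1$ representations as $m'n'$. The last sum is therefore $\lessapprox M\|c\|_2^2\ll H$. Now sum over $t'$.
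\end{proof}

\begin{lem}\label{cubic}
We have $|\tr A^3|\lessapprox M^2N^{-1}|W|^{3/2}+MN^{-1}|W|^{1/2}E^{1/2}$.
\end{lem}

\begin{proof}
Expanding the trace and summing over the three elements of $W$ first, we have
\[ \tr A^3=\sideset{}{'}\sum_{m_1,m_2,m_3}\iiint w(u_1)w(u_2)w(u_3)
R\Bigl(\frac{u_1}{u_3}\Bigr)R\Bigl(\frac{u_2}{u_1}\Bigr)R\Bigl(\frac{u_3}{u_2}\Bigr)e(N\mathbf m\cdot\mathbf u)\,d\mathbf u. \]
Substitute $\mathbf u=(sx,sy,s)$. The factors $R$ do not depend on $s$, and the weights vanish unless $x$, $y$ and $y/x$ lie in $[\frac16,6]$. Let $f$ equal $|R|$ on $[\frac16,6]$ and $0$ elsewhere, so that $f(1/x)=f(x)$. Estimating the $s$-integral trivially or by two integrations by parts gives
\[ |\tr A^3|\ll\iint f(x)f(y)f(y/x)\nu(x,y)\,dx\,dy, \]
where
\[ \nu(x,y)=\sideset{}{'}\sum_{m_1,m_2,m_3}\frac1{1+N^2(m_1x+m_2y+m_3)^2}. \]
Put $g=f^2$ and use $f(y)f(y/x)\le g(y)+g(y/x)$. For $x\in[\frac16,6]$, the involution $(x,y)\mapsto(1/x,y/x)$ changes both $dx\,dy$ and $\nu$ by bounded factors; for $\nu$, interchange $m_1$ and $m_3$. The two resulting integrals are thus comparable, and
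\[ |\tr A^3|\ll\iint f(x)g(y)\nu(x,y)\,dx\,dy. \]

The integrand is nonnegative, so we may extend the sum over $m_3$ to $\ZZ$. Poisson summation gives
\[ \sum_{m_3\in\ZZ}\frac1{1+N^2(\theta+m_3)^2}=\frac\pi N\sum_{\ell\in\ZZ}e^{-2\pi|\ell|/N}e(-\ell\theta). \]
Taking $\theta=m_1x+m_2y$ separates the variables:
\begin{equation}\label{separated}
|\tr A^3|\ll\frac1N\sum_{\ell\in\ZZ}e^{-2\pi|\ell|/N}|S_f(\ell)S_g(\ell)|,\qquad
S_h(\ell)=\sideset{}{'}\sum_m\widehat h(\ell m).
\end{equation}
By \eqref{parseval} we have $\|f\|_1^2\ll\|f\|_2^2=\|g\|_1\ll|W|$ and $\|g\|_2^2\ll E$. So $\ell=0$ contributes $O(M^2N^{-1}|W|^{3/2})$. For $h=f$ or $g$, apply Cauchy--Schwarz to the sum over $m$ and collect the terms with $\ell m=k$. This gives
\[ \sum_{\ell\ne0}e^{-2\pi|\ell|/N}|S_h(\ell)|^2\ll M\sum_{k\ne0}\tau(|k|)e^{-2\pi|k|/H}|\widehat h(k)|^2\lessapprox M\|h\|_2^2, \]
by the divisor bound and Bessel's inequality on each of the six unit intervals making up $[0,6]$. By Cauchy--Schwarz in $\ell$, the terms $\ell\ne0$ of \eqref{separated} contribute $\lessapprox MN^{-1}\|f\|_2\|g\|_2\ll MN^{-1}|W|^{1/2}E^{1/2}$.
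\end{proof}

\begin{lem}\label{energy}
If $|W|\le N^2/H$, then $E^{1/2}\lessapprox B^2N^2V^{-2}|W|^{1/2}$.
\end{lem}

\begin{proof}
There are $E$ triples in $W^3$ with $t_1+t_2-t_3\in W$. Hence
\begin{equation}\label{cubes}
EV^2\le\sum_{t_1,t_2,t_3\in W}|D(t_1+t_2-t_3)|^2\le B^2\sum_{n,n'\sim N}|R(n/n')|^3,
\end{equation}
where the second inequality follows by expanding the square.

Consider the pairs with $\gcd(n,n')=d$, and put $Q=N/d$. There are at most $4Q^2$ of them. Their ratios $x=n/n'$ are distinct fractions in $[\frac12,2]$ with denominators at most $2Q$, so the points $\log x$ are $(8Q^2)^{-1}$-separated. Applying \eqref{sieve} to $R^2$ and to $R$, and also using $|R|\le|W|$, we obtain
\[ \sum_x|R(x)|^4\ll(H+Q^2)E,\qquad\sum_x|R(x)|^2\ll\min\bigl\{(H+Q^2)|W|,\ Q^2|W|^2\bigr\}. \]
The product of these two sums is $O(Q^4E|W|)$ if $Q^2\ge H$, and $O(HQ^2E|W|^2)$ otherwise. Since $Q\le N$ and $H|W|\le N^2$, it is $O(N^2Q^2E|W|)$ in both cases. By Cauchy--Schwarz,
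\[ \sum_x|R(x)|^3\ll d^{-1}N^2E^{1/2}|W|^{1/2}. \]
Summing over $d\le2N$ in \eqref{cubes} gives $EV^2\ll B^2N^2E^{1/2}|W|^{1/2}\log N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We have already proved \eqref{mvt}. Lemmas \ref{spectral} and \ref{quadratic} give $|W|^2V^4N^{-4}\lessapprox1+H|W|V^{-2}$, which implies \eqref{hux}.

For \eqref{gm}, let $H=N^{6/5}$, so that $M=N^{1/5}$. If $|W|>N^2/H$, then \eqref{mvt} gives
\[ |W|<HN^{-2}|W|^2\ll H^3V^{-4}=N^{18/5}V^{-4}. \]
Otherwise all four lemmas apply, and they yield
\[ B^2|W|^3V^6N^{-6}\lessapprox1+N^{-3/5}|W|^{3/2}+B^2N^{6/5}|W|V^{-2}. \]
Divide by $B^2\ge1$. According to which term on the right is largest, we get
\[ |W|^3\lessapprox N^6V^{-6},\qquad|W|^{3/2}\lessapprox N^{27/5}V^{-6},\qquad\text{or}\qquad|W|^2\lessapprox N^{36/5}V^{-8}. \]
The first case gives $|W|\lessapprox N^2V^{-2}$, and each of the others gives $|W|\lessapprox N^{18/5}V^{-4}$.
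\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

For $\frac12\le\sigma\le\frac35$, the bound $N_\pi(\sigma,T)\ll T\log T$ is enough. Let $\sigma\ge\frac35$. By Proposition \ref{typeI} and Theorem \ref{LV},
\[ Z_1\lessapprox N^{2-2\sigma}+\min\bigl\{TN^{1-2\sigma},\ N^{18/5-4\sigma}+TN^{12/5-4\sigma}\bigr\} \]
for some $N$ with $T^{5/8}\le N\ll T^{5/4}$. In this range,
\[ N^{2-2\sigma}\ll T^{\frac52(1-\sigma)},\qquad TN^{12/5-4\sigma}\le T^{\frac52(1-\sigma)}. \]
The term $N^{18/5-4\sigma}$ is at most $N^{2-2\sigma}$ if $\sigma\ge\frac45$, and at most $TN^{12/5-4\sigma}$ if $N\le T^{5/6}$. In the remaining case we have $\sigma<\frac45$ and $N>T^{5/6}$, and the first entry of the minimum satisfies
\[ TN^{1-2\sigma}\le T^{11/6-5\sigma/3}\le T^{\frac52(1-\sigma)}. \]
Thus $Z_1\lessapprox T^{\frac52(1-\sigma)}$ in every case. Together with Proposition \ref{typeII}, this gives
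\[ N_\pi(\sigma,T)\ll(Z_1+Z_2)\log T\ll_\eta T^{\frac52(1-\sigma)+3\eta}, \]
uniformly in $\sigma$. Since $\eta$ may be taken arbitrarily small, the theorem follows. \qed

\end{document}
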